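\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title{A scalar proof of the Painlev\'e asymptotics for the defocusing Hirota equation with non-zero boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
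\maketitle

\begin{abstract}
Let $q$ solve the defocusing Hirota equation with initial data in $\tanh x+H^{4,4}(\R)$. Lin and Fan showed that in the two transition regions
\[
\cP_{\xi_0}=\{(x,t):\ t>0,\ |x/t-\xi_0|\,t^{2/3}<C\},\qquad \xi_0\in\{-4,-8\},
\]
the correction of order $t^{-1/3}$ is given by a Hastings--McLeod or Ablowitz--Segur solution of the Painlev\'e II equation. Their error is $\cO(t^{-1/3-\tau})$ with $\tau<1/15$. We give a short proof, valid for $\tau<2/21$. A symmetry reduces the Riemann--Hilbert problem to one scalar equation on the real line, and integration by parts compares it with the Airy integral equation. No contour deformation, $\bar\partial$-problem or parabolic cylinder model is needed. One argument covers both regions and both generic and non-generic data.

\medskip
\noindent\emph{Keywords:} Hirota equation, Riemann--Hilbert problem, Hardy spaces, Airy operator, Painlev\'e II equation, long-time asymptotics.

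\noindent\emph{Mathematics Subject Classification:} 35Q15; 35B40; 37K15; 47B35.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the behaviour as $t\to+\infty$ of the solution of
\begin{align}
&iq_t+q_{xx}-2(|q|^2-1)q+i(q_{xxx}-6|q|^2q_x)=0,\label{hirota}\\
&q(x,0)=q_0(x),\qquad q_0-\tanh x\in H^{4,4}(\R).\label{data}
\end{align}
Equation \eqref{hirota}, due to Hirota \cite{Hi}, combines the defocusing nonlinear Schr\"odinger (NLS) and complex modified Korteweg--de Vries (mKdV) flows. Its inverse scattering transform on a non-zero background was set up by Zhang, Chen and Yan \cite{ZCY} as a Riemann--Hilbert (RH) problem. The spectral problem is that of the NLS equation, which Cuccagna and Jenkins \cite{CJ} analysed for the data \eqref{data}.

Two stationary points of the phase merge when $x/t=-4$ and when $x/t=-8$. The appearance of the Painlev\'e II equation in such situations goes back to Segur and Ablowitz \cite{SA}. It was proved for mKdV by Deift and Zhou \cite{DZ}, and for NLS on a non-zero background by Wang and Fan \cite{WF}. For \eqref{hirota}, the preprint of Peng and Chen \cite{PC} states a Painlev\'e formula in $\cP_{-8}$, with error $\cO(t^{-1/2})$ but without the factor $T(\infty)^2$ that appears below. The theorem covering both regions, including the soliton that can travel in $\cP_{-4}$, is due to Lin and Fan \cite{LF}.

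The papers \cite{WF,PC,LF} use the $\bar\partial$-steepest descent method. In \cite{LF} this requires lens contours, non-analytic extensions, an outer model, Painlev\'e and parabolic cylinder parametrices, a small-norm RH problem and a $\bar\partial$-problem. Our purpose is to prove the theorem of \cite{LF} without these constructions.

\subsection{Main results}

The following parameters allow us to treat the two regions together:
\[
\begin{array}{c|ccccc}
&\xi_0&z_0&\epsilon&J&\Delta\\ \hline
\text{Case I}&-4&1&(9t/4)^{-1/3}&\R&\{j:\re\eta_j<-1/2\}\\
\text{Case II}&-8&-1&(15t/4)^{-1/3}&\R\setminus[z_2,z_1]&\emptyset
\end{array}
\]
Here $z_2<1<z_1$ are the roots of $z+z^{-1}=(4+\sqrt{10})/3$. The scattering data $r$ and $\{(\eta_j,c_j)\}_{j=1}^N$ of $q_0$ are recalled in Section \ref{sec:ist}. Put $s=\epsilon(x-\xi_0t)$, which is bounded in $\cP_{\xi_0}$, and
\begin{equation}\label{T}
T(z)=\prod_{j\in\Delta}\frac{z-\eta_j}{z\eta_j-1}\,
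\exp\Big\{-i\int_J\nu(\zeta)\Big(\frac1{\zeta-z}-\frac1{2\zeta}\Big)d\zeta\Big\},
\qquad \nu=-\frac{\log(1-|r|^2)}{2\pi}.
\end{equation}
The function $\widetilde r=\bar r\,T_+^{-2}/(1-|r|^2)$ on $J$ has modulus $|r|$ and extends continuously to $z_0$ (Lemma \ref{lem:A}). Let $\varphi_0=\arg\widetilde r(z_0)$, and let $u$ be the solution of
\begin{equation}\label{PII}
u''=2u^3+su,\qquad u(s)\sim-|\widetilde r(z_0)|\Ai(s),\quad s\to+\infty .
\end{equation}
It is the Hastings--McLeod solution in the generic case $|r(z_0)|=1$, and an Ablowitz--Segur solution otherwise. Finally, let $\eta=e^{2\pi i/3}$ and
\[
\gamma=\frac{|c_j|\,T(\eta)^2}{\sqrt3}\,e^{\sqrt3(x+4t)}\quad\text{if }\eta=\eta_j\text{ for some }j,
\qquad \gamma=0\quad\text{otherwise}.
\]

\begin{theorem}\label{thm}
Let $q$ be the solution of \eqref{hirota}--\eqref{data}. Fix $C>0$ and $0<\tau<2/21$. The following formulas hold uniformly as $t\to+\infty$.
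\begin{itemize}
\item Case I. In $\cP_{-4}$,
\begin{equation}\label{case1}
q(x,t)=q^{sol}_\Lambda(x,t)-iT(\infty)^2\Big(\frac{9t}4\Big)^{-1/3}f_{12}+\cO(t^{-1/3-\tau}),
\end{equation}
where
\begin{equation}\label{f12}
q^{sol}_\Lambda=-T(\infty)^2\,\frac{1+\gamma\bar\eta^2}{1+\gamma},\qquad
f_{12}=\frac i2\Big(\frac{1-\gamma\bar\eta}{1+\gamma}\Big)^2\Big[u(s)e^{i\varphi_0}+i\int_s^\infty u(\zeta)^2d\zeta\Big].
\end{equation}
\item Case II. In $\cP_{-8}$,
\begin{equation}\label{case2}
q(x,t)=-T(\infty)^2+\frac{T(\infty)^2}2\Big(\frac{15t}4\Big)^{-1/3}\Big[u(s)e^{i\varphi_0}-i\int_s^\infty u(\zeta)^2d\zeta\Big]+\cO(t^{-1/3-\tau}).
\end{equation}
\end{itemize}
\end{theorem}

For $\tau<1/15$ this is \cite[Theorem 1.1]{LF}. There $q^{sol}_\Lambda$ and $f_{12}$ are expressed through an outer model, and the endpoints of $J$ depend on $x/t$. Section \ref{sec:compare} checks that the two formulations agree. We do not claim that $2/21$ is optimal.

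The simplification comes from three observations.
\begin{itemize}
\item By the symmetry $z\mapsto1/z$, one entry of the RH solution determines $q$. This entry is bounded at $z=0$. It satisfies a scalar equation $m=R+\Pi Sm$, in which $R$ is rational and $\Pi$, $S$ are self-adjoint contractions.
\item The operator $1-\Pi S$ is uniformly bounded below, even when $|r(\pm1)|=1$, because the Airy operator on a half-line has norm less than one. The simple stationary points $z_1,z_2$ can then be cut out, with no local model.
\item To the required order, $Sm$ acts on rational functions as a point mass at $z_0$. The solitons are then found from one linear equation in one unknown.
\end{itemize}

Several ingredients are borrowed. The conjugation by $T$ comes from \cite{DZ,CJ}, with $T$ chosen as in \cite{LF}, and the use of $T/a$ at $\pm1$ comes from \cite{CJ}. The scalar equation is a reduction of the Beals--Coifman equation \cite{BC}. For $J=\R$ it is a Marchenko equation in the Hankel operator form used for KdV by Grudsky and Rybkin \cite{GR}. The real-variable approach to oscillatory RH problems is due to Varzugin \cite{Va} and Do \cite{Do}. For $1<p<\infty$, Lemma \ref{lem:ibp} is a first-order version of the estimates of Do and Gressman \cite{DG}. We also need $p=1,\infty$, and we prove the lemma by extending the phase off the line, in the spirit of McLaughlin and Miller \cite{MM}. The Airy integral equation for Painlev\'e II is due to Ablowitz and Segur \cite{AS}.

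We quote only the standard scattering theory in Section \ref{sec:ist}, two classical facts about Hardy spaces, and the Airy representation of Painlev\'e II \cite{HM,TW}. No asymptotic estimate from \cite{LF,PC,WF} is used.

\subsection{Outline of this paper}

Section \ref{sec:ist} lists the facts from scattering theory. Section \ref{sec:scalar} derives the scalar equation. The oscillatory estimate is proved in Section \ref{sec:loc}. It gives the resolvent bound in Section \ref{sec:res} and the point mass formula in Section \ref{sec:cont}. Sections \ref{sec:I} and \ref{sec:II} finish the proof, and Section \ref{sec:compare} compares the formulas with those of \cite{LF}. Appendix \ref{app} treats the Airy equation.

\subsection{Some notation}

\begin{itemize}
\item $H^k(\R)$ is the Sobolev space, and $H^{4,4}=\{h\in H^4:x^4h\in L^2\}$. The Pauli matrices we use are $\sigma_2=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$ and $\sigma_3=\operatorname{diag}(1,-1)$.
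\item $\|\cdot\|_p$ is the norm of $L^p(\R,dz)$, $p'$ is the conjugate exponent, and $\langle h_1,h_2\rangle=\int_\R h_1\bar h_2\,dz$.
\item $\cH^p_\pm$ are the Hardy spaces of the half-planes $\C^\pm$, and $P_\pm$ are the orthogonal projections onto $\cH^2_\pm$. We use two facts \cite[Chapters II, III]{Ga}. First, $P_\pm$ are bounded on $L^p$ for $1<p<\infty$. Second, for $H\in\cH^p_\pm$ and $1\le p\le\infty$, the function $H^*(z)=\sup_{y>0}|H(z\pm iy)|$ satisfies $\|H^*\|_p\lesssim\|H\|_p$.
\item $\cI h(z)=z^{-1}h(1/z)$. This is an isometry of $L^2$ that exchanges $\cH^2_+$ and $\cH^2_-$.
\item $J^c=\R\setminus J$. Both $J^c$ and $\partial J$ are empty in Case I.
\item Throughout, $(x,t)\in\cP_{\xi_0}$ and $t$ is large. The constants in $\lesssim$ and $\cO$, and the constants $c>0$, do not depend on $(x,t)$.
\end{itemize}

\section{Inverse Scattering Transform}\label{sec:ist}

Sections \ref{sec:jost}--\ref{sec:rh} recall known results. See \cite[Sections 3--5]{CJ} for the spectral problem and \cite{ZCY,PC} for the Hirota time dependence. As in \cite{LF,PC}, the solution of \eqref{hirota}--\eqref{data} means the global solution to which this transform applies. We do not discuss well-posedness.

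\subsection{Jost functions}\label{sec:jost}

Put $\omega=z+z^{-1}$ and $\theta(z)=\frac12(z-z^{-1})(x/t+\omega^2-\omega+2)$. The Jost solutions $\Phi_\pm=\mu_\pm e^{it\theta\sigma_3}$ are defined by
\[
\partial_x\Phi_\pm=\begin{pmatrix}i\omega/2&q\\ \bar q&-i\omega/2\end{pmatrix}\Phi_\pm,
\qquad \mu_\pm\to I\mp\frac{\sigma_2}z,\quad x\to\pm\infty .
\]
The columns $\mu_{+,1},\mu_{-,2}$ are analytic in $\C^+$, and $\mu_{-,1},\mu_{+,2}$ are analytic in $\C^-$. They are continuous up to $\R\setminus\{0\}$, including the points $\pm1$. Column by column, in the closed half-planes,
\[
\mu_\pm(z)=I+\cO(z^{-1})\quad(z\to\infty),\qquad \mu_\pm(z)=\mp z^{-1}\mu_\pm(1/z)\sigma_2 .
\]
In particular, the entry $(\mu_\pm)_{11}$ is bounded in $\C^\pm$ for each $(x,t)$.

\subsection{The scattering data}

On $\R\setminus\{0,\pm1\}$ one has $\Phi_+=\Phi_-\left(\begin{smallmatrix}a&\bar b\\ b&\bar a\end{smallmatrix}\right)$, with $a,b$ independent of $(x,t)$. Let $r=b/a$. The following hold under \eqref{data}.
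\begin{itemize}
\item Both $r$ and $\bar b/a$ belong to $H^1(\R)$. Off $\{0,\pm1\}$ one has $1-|r|^2=|a|^{-2}>0$. Moreover $\nu\in L^1$,
\begin{equation}\label{r}
r(1/z)=-\overline{r(z)},\qquad |r(z)|\lesssim\min(z^2,z^{-2}).
\end{equation}
\item The function $a$ is analytic in $\C^+$, with $a=1+\cO(z^{-1})$ at infinity up to the real line. Its zeros $\eta_1,\dots,\eta_N$ are simple and lie on the unit circle, and
\begin{equation}\label{trace}
a(z)=\prod_{j=1}^N\frac{z-\eta_j}{z-\bar\eta_j}\,\exp\Big\{-i\int_\R\frac{\nu(\zeta)}{\zeta-z}d\zeta\Big\}.
\end{equation}
\item The norming constants, defined by $\Phi_{+,1}(\eta_j)=c_ja'(\eta_j)\Phi_{-,2}(\eta_j)$, are independent of $(x,t)$ and satisfy
\begin{equation}\label{cj}
c_j=-\eta_j|c_j|\ne0 .
\end{equation}
\end{itemize}
To translate from \cite{CJ}, multiply the vector solutions there by $\left(\begin{smallmatrix}0&1\\-i&0\end{smallmatrix}\right)$. The reflection coefficient of \cite{CJ} is then $i\bar b/a$, and its norming constants, which lie in $i\eta_j\R_+$, are positive multiples of $-ic_j$. Replacing $q_0(x)$ by $-\overline{q_0(-x)}$ exchanges $b/a$ and $-\bar b/a$.

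\subsection{A basic RH problem}\label{sec:rh}

Let $M=(\mu_{+,1}/a,\ \mu_{-,2})$ in $\C^+$ and $M=(\mu_{-,1},\ \mu_{+,2}/\overline{a(\bar z)})$ in $\C^-$. With $\Theta=2t\theta$, this matrix satisfies
\begin{gather}
M_+=M_-\begin{pmatrix}1-|r|^2&-\bar re^{i\Theta}\\ re^{-i\Theta}&1\end{pmatrix}\ \text{ on }\R,
\qquad \Res_{z=\eta_j}M_{11}=c_je^{-i\Theta(\eta_j)}M_{12}(\eta_j),\label{RH}\\
M(z)=z^{-1}M(1/z)\sigma_2,\qquad q(x,t)=-i\lim_{z\to\infty}zM_{12}(z).\label{recon}
\end{gather}

\subsection{The phase in the transition regions}

Let $\theta_*$ be the function $\theta$ at $x/t=\xi_0$. Then
\begin{equation}\label{phase}
\Theta=2t\theta_*+(x-\xi_0t)(z-z^{-1}),\qquad |x-\xi_0t|<Ct^{1/3},
\end{equation}
and
\begin{equation}\label{dtheta}
\theta_*'(z)=\frac{(z-z_0)^2}{2z^2}\times
\begin{cases}3\omega^2+4\omega-2,&\text{Case I},\\ 3\omega^2-8\omega+2,&\text{Case II}.\end{cases}
\end{equation}
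Since $|\omega|\ge2$ on $\R$, the real zeros of $\theta_*'$ are a double zero at $z_0$ and simple zeros on $\partial J$. Apart from these, $\theta_*'>0$ on $J$ and $\theta_*'<0$ on $J^c$. Put
\[
k=(z-z_0)/\epsilon,\qquad \Theta_0=\tfrac83k^3+2sk .
\]
The leading term of $\theta_*$ at $z_0$ is $3(z-1)^3$ in Case I and $5(z+1)^3$ in Case II. Hence, near $z_0$,
\begin{equation}\label{taylor}
|\Theta-\Theta_0|\lesssim t|z-z_0|^4+t^{1/3}|z-z_0|^2 .
\end{equation}

\section{Painlev\'e Asymptotics in the Transition Regions}

\subsection{Reduction of the basic RH problem to a scalar equation}\label{sec:scalar}

Both $J$ and $\nu$ are invariant under $z\mapsto1/z$. Thus \eqref{T} gives
\begin{equation}\label{Tsym}
\overline{T(\bar z)}=T(1/z)=T(z)^{-1},\qquad T_-=(1-|r|^2)T_+\ \text{on }J,\qquad T_-=T_+\ \text{on }J^c .
\end{equation}
In particular $T$ is real on the unit circle. By \eqref{trace}, in $\C^+$,
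\begin{equation}\label{D}
\frac{T(z)}{T(\infty)a(z)}=D(z):=\prod_{j\notin\Delta}\frac{z-\bar\eta_j}{z-\eta_j}\,\exp\Big\{i\int_{J^c}\frac{\nu(\zeta)}{\zeta-z}d\zeta\Big\}.
\end{equation}
Define a function $A$ and two operators on $L^2(\R)$ by
\[
A=-irT_+T_-,\qquad Sh=Ae^{-i\Theta}\,\cI h,\qquad \Pi=P_+\one_J-P_-\one_{J^c}=P_+-\one_{J^c}.
\]

\begin{lemma}\label{lem:A}
We have $|A|=|r|$ and $A(1/z)=\overline{A(z)}$. The function $A$ is locally absolutely continuous off $\partial J$, and for some $h\in L^2$,
\begin{equation}\label{dA}
|A'(z)|\lesssim h(z)+|r(z)|\sum_{\zeta\in\partial J}|z-\zeta|^{-1}.
\end{equation}
The number $\kappa:=z_0A(z_0)$ lies in $[-1,1]$, and $\widetilde r(z_0)=-iz_0\kappa$. The operators $S$ and $\Pi$ are self-adjoint contractions, and $S$ commutes with $\one_J$.
\end{lemma}

\begin{proof}
The first two identities, and $\widetilde r=-i\bar A$ on $J$, follow from \eqref{r} and \eqref{Tsym}. By \eqref{D},
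\[
A=-iT(\infty)^2\,(b/\bar a)\,D^2\ \text{ on }J,\qquad A=-irT^2\ \text{ on }J^c .
\]
Here $b/\bar a$ and $r$ are in $H^1$. The factor $D$ is smooth and unimodular on $J$, and so is $T$ in the interior of $J^c$. Their derivatives are $\cO(1+\sum_{\zeta\in\partial J}|z-\zeta|^{-1})$, because $\nu$ is integrable and is bounded near $\partial J$. This gives \eqref{dA}. The value $A(z_0)$ is real since $1/z_0=z_0$.

As $\Theta(1/z)=-\Theta(z)$, the substitution $z\mapsto1/z$ gives $\langle Sh_1,h_2\rangle=\langle h_1,Sh_2\rangle$ whenever either side converges absolutely. Finally, $\Pi$ is a difference of two orthogonal projections.
\end{proof}

For the poles, define $\zeta_j$ and $C_j$ by
\[
\zeta_j=\eta_j,\quad C_j=c_jT(\eta_j)^2e^{-i\Theta(\eta_j)}\quad(j\notin\Delta),\qquad
\zeta_j=\bar\eta_j,\quad \overline{C_j}=\frac{e^{i\Theta(\eta_j)}}{c_jT'(\eta_j)^2}\quad(j\in\Delta).
\]
We have
\[
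e^{-i\Theta(\eta_j)}=e^{2(x-v_jt)\im\eta_j},\qquad v_j=-4(\re\eta_j)^2+2\re\eta_j-2 .
\]
The numbers $T(\eta_j)$ and $i\eta_jT'(\eta_j)$ are real, so \eqref{cj} gives, for every $j$,
\begin{equation}\label{gam}
C_j=i\gamma_j\zeta_j(\zeta_j-\bar\zeta_j),\qquad \gamma_j:=\frac{|C_j|}{2\im\eta_j}>0 .
\end{equation}
Moreover,
\[
-4-v_j=2(2\re\eta_j+1)(\re\eta_j-1),\qquad -8-v_j=2(2\re\eta_j-3)(\re\eta_j+1).
\]
By the choice of $\Delta$, it follows that
\begin{equation}\label{small}
\gamma_j=\cO(e^{-ct}),\qquad\text{except that }\gamma_j=\gamma\text{ if }\eta_j=\eta\text{ in Case I}.
\end{equation}

\begin{proposition}\label{prop:scalar}
Let $f=M_{11}T/T(\infty)$ and $m=\one_Jf_++\one_{J^c}f_-$, and put
\begin{equation}\label{R}
R(z)=1+\sum_{j=1}^Nn_j\frac{\zeta_j-\bar\zeta_j}{z-\zeta_j},\qquad n_j=\gamma_jf(\bar\zeta_j).
\end{equation}
Then $m-R\in L^2$, and
\begin{equation}\label{scalar}
m=R+\Pi Sm,\qquad f(w)=R(w)+\frac1{2\pi i}\int_\R\frac{Sm(z)}{z-w}dz,\qquad q=-T(\infty)^2f(0).
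\end{equation}
The second formula holds for $w\notin\R$ and for $w=0$.
\end{proposition}

\begin{proof}
Let $\hat f=M_{12}/(T(\infty)T)$. By \eqref{recon} and \eqref{Tsym}, $\hat f=-i\cI f$. Hence $q=-T(\infty)^2f(0)$, where $f(0)$ is the limit along the imaginary axis. The jump in \eqref{RH} gives
\[
M_{11+}=(1-|r|^2)M_{11-}+re^{-i\Theta}M_{12-}=M_{11-}+re^{-i\Theta}M_{12+}.
\]
Multiply by $T_+/T(\infty)$, using the first expression on $J$ and the second on $J^c$. Since $\hat f_\mp=-i\cI f_\pm$, we obtain $f_+-f_-=Sm$.

The only poles of $f$ are the $\zeta_j$. For $j\notin\Delta$, \eqref{RH} gives $\Res_{\zeta_j}f=C_j\hat f(\zeta_j)=-i\bar\zeta_jC_jf(\bar\zeta_j)$. For $j\in\Delta$ it gives $\Res_{\bar\zeta_j}\hat f=\overline{C_j}f(\bar\zeta_j)$, and so $\Res_{\zeta_j}f=-i\zeta_j\overline{C_j}f(\bar\zeta_j)$. By \eqref{gam}, the residue is $n_j(\zeta_j-\bar\zeta_j)$ in both cases. Thus $f-R$ has no poles.

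We have $f=(\mu_+)_{11}D$ in $\C^+$ and $f=(\mu_-)_{11}T/T(\infty)$ in $\C^-$. Since $\nu\ge0$, the exponential factor of $D$ has modulus at most one in $\C^+$, and so does that of $T$ in $\C^-$. Hence $f-R$ is bounded. It is also $\cO(z^{-1})$ at infinity, by \eqref{D} and \eqref{Tsym}. Therefore $f_\pm-R\in\cH^2_\pm$, and $f_\pm-R=\pm P_\pm Sm$. This gives the first two formulas in \eqref{scalar}. We may let $w\to0$ along the imaginary axis, because $m$ is bounded and $r/z^2\in L^1$.
\end{proof}

\subsection{Localization of the oscillatory factor}\label{sec:loc}

For $\psi\in L^p$, $1\le p\le\infty$, define the seminorms
\[
[\psi]^\pm_p=\sup\Big\{\Big|\int_\R\psi H\,dz\Big|:\ H\in\cH^{p'}_\mp,\ \|H\|_{p'}\le1\Big\}.
\]
They satisfy $[\psi]^\pm_p\le\|\psi\|_p$, and
\begin{equation}\label{rules}
\Big|\int\psi\Big|\le[\psi]_1^\pm,\qquad
\|P_\pm\psi\|_p\lesssim[\psi]_p^\pm\ \ (1<p<\infty),\qquad
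[F\psi]^+_p\le\|F\|_\infty[\psi]^+_p\ \ (F\in\cH^\infty_-).
\end{equation}
The middle inequality follows from $\int(P_\pm\psi)h=\int\psi P_\mp h$.

\begin{lemma}\label{lem:ibp}
Let $B$ be absolutely continuous with compact support. Let $\phi$ be real and $C^2$, with $\pm\phi'>0$, near that support. Then, for $1\le p\le\infty$,
\[
[Be^{-i\phi}]^\pm_p\lesssim\Big\|\frac{|B'|}{|\phi'|}+\frac{|B\phi''|}{|\phi'|^2}\Big\|_p ,
\]
with a constant that depends only on $p$.
\end{lemma}

\begin{proof}
By conjugation we may take the upper sign. For $H\in\cH^{p'}_-$ and $y>0$, put
\[
F(y)=\int B(z)e^{-i\phi(z)-y\phi'(z)}H(z-iy)\,dz .
\]
By dominated convergence, $F(0+)=\int Be^{-i\phi}H$ and $F(\infty)=0$. Since $\partial_yH(z-iy)=-i\partial_zH(z-iy)$, integration by parts gives
\[
F'(y)=i\int(B'-yB\phi'')\,e^{-i\phi-y\phi'}H(z-iy)\,dz .
\]
Integrating in $y$, we get $|F(0+)|\le\int(|B'|/\phi'+|B\phi''|/\phi'^2)H^*dz$. Now apply H\"older's inequality and $\|H^*\|_{p'}\lesssim\|H\|_{p'}$.
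\end{proof}

Call $B$ \emph{admissible} if it is locally absolutely continuous off $\{0\}\cup\partial J$ and
\[
\|B\|_1+\|B\|_\infty\lesssim1,\qquad |B'|\lesssim(1+z^{-2})h+\sum_{\zeta\in\partial J}|z-\zeta|^{-1},\qquad\|h\|_2\lesssim1 .
\]
Let $\cR$ be the space of rational functions that are bounded at infinity and have no real pole, except possibly a simple one at $0$. It is invariant under $\cI$. By \eqref{r} and \eqref{dA}, $AW_1\overline{W_2}$ is admissible for fixed $W_1,W_2\in\cR$.

Fix a smooth $\chi:\R\to[0,1]$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Set
\[
\chi_L(z)=\chi\Big(\frac{z-z_0}L\Big),\qquad \ell=t^{-2/7},\qquad \delta_p=t^{-1/7}\ell^{1/p}+t^{-1/(2p)} .
\]
The length $\ell$ is chosen so that $\ell^{1/2}=t\ell^4=(t\ell^3)^{-1}=t^{-1/7}$.

\begin{proposition}\label{prop:loc}
If $B$ is admissible and $1\le p\le2$, then
\begin{equation}\label{loc}
\big[\one_JBe^{-i\Theta}-B(z_0)\chi_\ell e^{-i\Theta_0}\big]^+_p+\big[\one_{J^c}Be^{-i\Theta}\big]^-_p\lesssim\delta_p .
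\end{equation}
For $p=\infty$ and a fixed $B\in C_0^\infty(\R\setminus(\{0\}\cup\partial J))$, the left side is $\cO(t^{-1/7})$. Moreover, for $1\le p\le\infty$ and uniformly in $L\ge\ell$,
\begin{equation}\label{tail}
\big[(\chi_L-\chi_\ell)e^{-i\Theta_0}\big]^+_p\lesssim t^{-1/7}\ell^{1/p}.
\end{equation}
\end{proposition}

\begin{proof}
Write $B=\chi_\ell B+B_1+B_2$, where $B_1=B\sum_{\zeta\in\partial J}\chi(t^{1/2}(z-\zeta))$. Then $\|B_1\|_p\lesssim t^{-1/(2p)}$. On the support of $\chi_\ell$ we have $|B-B(z_0)|\lesssim\ell^{1/2}$ by the Cauchy--Schwarz inequality, and $|\Theta-\Theta_0|\lesssim t^{-1/7}$ by \eqref{taylor}. Hence
\[
\|\chi_\ell(Be^{-i\Theta}-B(z_0)e^{-i\Theta_0})\|_p\lesssim t^{-1/7}\ell^{1/p}.
\]

The remaining part $B_2$ is supported in the set $X$ of points at distance at least $\ell$ from $z_0$ and at least $t^{-1/2}$ from $\partial J$. Let $\varrho(z)$ be the distance from $z$ to $\{0,z_0\}\cup\partial J$. Then $|B_2'|\lesssim(1+z^{-2})h+1/\varrho$. On $X$, formula \eqref{dtheta} gives
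\[
t|\theta_*'|\gtrsim t^{3/7}(1+z^2)(1+z^{-2}),\qquad |\theta_*''|\lesssim|\theta_*'|/\varrho .
\]
Since $3/7>1/3$, \eqref{phase} shows that $\Theta'=2t\theta_*'(1+o(1))$ and $|\Theta''|\lesssim|\Theta'|/\varrho$ on $X$. In particular $\Theta'>0$ on $X\cap J$ and $\Theta'<0$ on $X\cap J^c$.

Apply Lemma \ref{lem:ibp} to $\one_JB_2$ and to $\one_{J^c}B_2$. To obtain compact support away from $0$, first multiply by $\chi(z/n)(1-\chi(nz))$, whose derivative is $\cO(1/\varrho)$ uniformly in $n$, and then let $n\to\infty$. The function on the right side of the lemma is supported in $X$ and bounded by a constant times
\begin{equation}\label{major}
\frac{(1+z^{-2})h+1/\varrho}{t|\theta_*'|}\lesssim\frac{t^{-3/7}h}{1+z^2}+\frac1{t|z-z_0|^3}+\sum_{\zeta\in\partial J}\frac1{t|z-\zeta|^2}.
\end{equation}
The $L^p(X)$ norms of these three terms are $\cO(t^{-3/7})$, $\cO(t^{-1/7}\ell^{1/p})$ and $\cO(t^{-1/(2p)})$. This proves \eqref{loc}.

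If $B$ is smooth and compactly supported away from $\{0\}\cup\partial J$, then $B_1=0$ and $h$ can be taken bounded. So \eqref{major} is $\cO(t^{-1/7})$ on the support of $B_2$, which gives the case $p=\infty$.

Finally, $\ell/\epsilon\to\infty$. For $|z-z_0|\ge\ell$ we therefore have $\Theta_0'\gtrsim t|z-z_0|^2$, $|\Theta_0''|\lesssim t|z-z_0|$ and $|(\chi_L-\chi_\ell)'|\lesssim|z-z_0|^{-1}$. Lemma \ref{lem:ibp} applies with the majorant $t^{-1}|z-z_0|^{-3}$ and gives \eqref{tail}.
\end{proof}

The integral representation of the Airy function reads, for fixed $(x,t)$,
\begin{equation}\label{airy}
\lim_{L\to\infty}\int\chi_Le^{-i\Theta_0}e^{-2iky}dz=\pi\epsilon\Ai(s+y).
\end{equation}
By \eqref{tail} with $p=1$, these integrals are bounded uniformly in $y\ge0$ and $L\ge\ell$. So \eqref{airy} may be integrated against any function in $L^1(0,\infty)$.

\subsection{A uniform resolvent bound}\label{sec:res}

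Let $K_s$ be the operator on $L^2(0,\infty)$ with kernel $\Ai(s+y+y')$. By Lemma \ref{lem:airy}, $\|K_s\|\le1-c$ in $\cP_{\xi_0}$. For $h_1,h_2\in\cH^2_-$,
\begin{equation}\label{hankel}
\Big|\int\chi_\ell e^{-i\Theta_0}h_1h_2\,dz\Big|\le\big(\|K_s\|+\cO(t^{-1/7})\big)\|h_1\|_2\|h_2\|_2 .
\end{equation}
Indeed, by density we may take $h_j=\int_0^\infty g_j(y)e^{-2iky}dy$ with $g_j\in L^1\cap L^2$, so that $\|h_j\|_2^2=\pi\epsilon\|g_j\|_2^2$. By \eqref{tail} with $p=\infty$ we may replace $\chi_\ell$ by $\chi_L$. By \eqref{airy}, the integral then tends to $\pi\epsilon\int_0^\infty g_1K_sg_2\,dy$ as $L\to\infty$.

\begin{proposition}\label{prop:res}
For large $t$ and all $h\in L^2$, we have $\|h\|_2\lesssim\|h-\Pi Sh\|_2$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of points $(x,t)\in\cP_{\xi_0}$ with $t\to\infty$, and of unit vectors $h$, such that $h\simeq\Pi Sh$. Here $\simeq$ means that the difference tends to zero in $L^2$. Write $\Pi Sh=h_++h_-$, with $h_+=P_+\one_JSh$ and $h_-=-P_-\one_{J^c}Sh$. Since $\|Sh\|_2=\|rh\|_2$, orthogonality gives
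\begin{equation}\label{energy}
\int(1-|r|^2)|h|^2dz+\|P_-\one_JSh\|_2^2+\|P_+\one_{J^c}Sh\|_2^2=1-\|h_+\|_2^2-\|h_-\|_2^2\to0 .
\end{equation}
The second and third terms show that $h_+\simeq\one_JSh$ and $h_-\simeq-\one_{J^c}Sh$. As $h\simeq h_++h_-$, it follows that $h_+\simeq\one_Jh$ and $h_-\simeq\one_{J^c}h$. Since $S$ commutes with $\one_J$,
\[
h_+\simeq\one_JSh_+,\qquad h_-\simeq-\one_{J^c}Sh_- .
\]
The first term of \eqref{energy} shows that $h$, and hence $h_\pm$, tends to zero in $L^2$ outside every neighbourhood of $\{\pm1\}$. Fix $B\in C_0^\infty(\R\setminus(\{0\}\cup\partial J))$ that agrees with $A$ at $1$ and $-1$. Because $A$ is continuous at these points, $(A-B)h_\pm\simeq0$. Put $H_\pm=(\cI h_\pm)\overline{h_\pm}\in\cH^1_\mp$. Then
\[
\|h_+\|_2^2=\int_JBe^{-i\Theta}H_+\,dz+o(1),\qquad \|h_-\|_2^2=-\int_{J^c}Be^{-i\Theta}H_-\,dz+o(1).
\]
Proposition \ref{prop:loc} with $p=\infty$ and \eqref{hankel} now give $\|h_-\|_2\to0$ and $\|h_+\|_2^2\le\|K_s\|+o(1)$. This contradicts \eqref{energy}.
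\end{proof}

\subsection{Contribution from the continuous spectrum}\label{sec:cont}

Let $g\in L^2(0,\infty)$ solve the Airy integral equation, and let $G$ be its transform:
\begin{equation}\label{g}
g=\kappa\Ai(s+\cdot)+\kappa K_sg,\qquad G(k)=1+\int_0^\infty g(y)e^{2iky}dy .
\end{equation}
By Lemma \ref{lem:airy}, $|g|+|g'|\lesssim e^{-y}$. Hence $G$ is uniformly bounded and analytic in $\C^+$, and integration by parts gives $|kG'(k)|\lesssim1$ on $\R$.

\begin{lemma}\label{lem:model}
Let $\Psi_L=\kappa\chi_Le^{-i\Theta_0}G(-k)$. Then
\[
\Big|\int\Psi_\ell\,dz-\pi\epsilon g(0)\Big|\lesssim\delta_1,\qquad \|P_+\Psi_\ell-(G(k)-1)\|_p\lesssim\delta_p\quad(1<p\le2).
\]
\end{lemma}

\begin{proof}
Since $G(-k)\in\cH^\infty_-$, \eqref{rules} and \eqref{tail} give $[\Psi_L-\Psi_\ell]^+_p\lesssim\delta_p$, uniformly in $L\ge\ell$. By \eqref{airy} and \eqref{g}, as $L\to\infty$,
\[
\frac1{\pi\epsilon}\int\Psi_Le^{-2iky}dz\to\kappa\Ai(s+y)+\kappa K_sg(y)=g(y)
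\]
pointwise and boundedly for $y\ge0$. Hence $\int\Psi_L\,dz\to\pi\epsilon g(0)$, and $P_+\Psi_L\to G(k)-1$ as distributions. Both bounds follow from \eqref{rules} in the limit.
\end{proof}

\begin{proposition}\label{prop:mass}
Let $R,W\in\cR$ and $0<\tau<2/21$. If $m-R\in L^2$ and $m=R+\Pi Sm$, then
\[
\langle Sm,W\rangle=\pi\epsilon g(0)\,R(z_0)\overline{W(z_0)}+\cO(t^{-1/3-\tau}),
\]
uniformly for $R,W$ in bounded subsets of a fixed finite-dimensional subspace of $\cR$.
\end{proposition}

\begin{proof}
Define an approximate solution and its residual by
\[
R^\sharp=R+R(z_0)(G(k)-1),\qquad e_R=R+\Pi SR^\sharp-R^\sharp ,
\]
and define $W^\sharp$ and $e_W$ in the same way.

\textbf{Step 1: The residual.} The map $z\mapsto1/z$ sends $k$ to $-kz_0/z$. So $\widetilde G(z)=G(-kz_0/z)$ is uniformly bounded in $\cH^\infty_-$, and
\[
\overline W\,SR^\sharp=e^{-i\Theta}\big(B_1+R(z_0)B_2\widetilde G\big),\qquad
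B_1=A\overline W\,\cI(R-R(z_0)),\quad B_2=A\overline W/z .
\]
Both $B_1$ and $B_2$ are admissible, with $B_1(z_0)=0$ and $B_2(z_0)=\kappa\overline{W(z_0)}$.

The bound on $kG'(k)$ has two consequences. First, $|\widetilde G-G(-k)|\lesssim\ell$ on the support of $\chi_\ell$. Second, $\widetilde G'$ is uniformly bounded on $J^c$, so that $\one_{J^c}B_2\widetilde G$ is admissible. On $J$ we apply \eqref{loc} to $B_1$ and $B_2$, and multiply by $\widetilde G$ using \eqref{rules}. On $J^c$ we apply \eqref{loc} to the whole amplitude. For $1\le p\le2$ this gives
\begin{equation}\label{key}
\big[\one_J\overline W\,SR^\sharp-R(z_0)\overline{W(z_0)}\Psi_\ell\big]^+_p+\big[\one_{J^c}\overline W\,SR^\sharp\big]^-_p\lesssim\delta_p .
\end{equation}
Taking $p=1$ and using Lemma \ref{lem:model}, we get
\begin{equation}\label{mainterm}
\langle SR^\sharp,W\rangle=\pi\epsilon g(0)R(z_0)\overline{W(z_0)}+\cO(\delta_1).
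\end{equation}
Next,
\[
e_R=P_+\big(\one_JSR^\sharp-R(z_0)\Psi_\ell\big)-P_-\one_{J^c}SR^\sharp+R(z_0)\big(P_+\Psi_\ell-G(k)+1\big).
\]
So \eqref{key} with $W=1$ and Lemma \ref{lem:model} give $\|e_R\|_p\lesssim\delta_p$ for $1<p\le2$. The same bound holds for $e_W$.

\textbf{Step 2: The error.} The function $h=m-R^\sharp\in L^2$ satisfies $h-\Pi Sh=e_R$. By Proposition \ref{prop:res}, $\|h\|_2\lesssim\delta_2$. Write $W=e_W+W^\sharp-\Pi SW^\sharp$. Since $S$ and $\Pi$ are symmetric,
\[
\langle Sh,W\rangle=\langle Sh,e_W\rangle+\langle h-\Pi Sh,SW^\sharp\rangle=\langle Sh,e_W\rangle+\langle e_R,SW^\sharp\rangle .
\]
By \eqref{r}, $|SW^\sharp|\lesssim|r|(1+|z|^{-1})$ is bounded in every $L^{p'}$. Hence $|\langle Sh,W\rangle|\lesssim\delta_2^2+\delta_p$ for $1<p\le2$. We have $\delta_2^2\lesssim t^{-1/2}$. Since $3/7=1/3+2/21$, we also have $\delta_1\le\delta_p\lesssim t^{-1/3-\tau}$ for $p$ close to $1$. Together with \eqref{mainterm}, this proves the proposition.
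\end{proof}

We now return to the functions $f$ and $R$ of Proposition \ref{prop:scalar}. Put
\[
\cN=1+\sum_j|n_j|,\qquad \lambda=\frac{\epsilon g(0)}{2i}=\cO(t^{-1/3}).
\]
Apply Proposition \ref{prop:mass} to $R/\cN$ and $W=1/(z-\bar w)$. By \eqref{scalar},
\begin{equation}\label{fw}
f(w)=R(w)+\lambda\frac{R(z_0)}{z_0-w}+\cO(\cN t^{-1/3-\tau}),\qquad w\in\{0,\bar\zeta_1,\dots,\bar\zeta_N\}.
\end{equation}
In particular,
\begin{equation}\label{nj}
|n_j|=\gamma_j|f(\bar\zeta_j)|\lesssim\gamma_j\cN .
\end{equation}
By Lemma \ref{lem:airy}, $g(0)=v(s)+\int_s^\infty v^2$, where $v$ is the Painlev\'e II solution with $v\sim\kappa\Ai$. The equation is odd and $\widetilde r(z_0)=-iz_0\kappa$, so $u=-\operatorname{sgn}(\kappa)v$ and $ue^{i\varphi_0}=iz_0v$. Therefore
\begin{equation}\label{lambda}
-z_0\lambda=\frac\epsilon2\Big[u(s)e^{i\varphi_0}+iz_0\int_s^\infty u(\zeta)^2d\zeta\Big].
\end{equation}

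\subsection{Proof of Theorem \ref{thm}--Case I}\label{sec:I}

\begin{proof}
Let $n=n_j$ if $\eta_j=\eta$, and $n=0$ if there is no such $j$. By \eqref{small} and \eqref{nj}, all the other coefficients are $\cO(\cN e^{-ct})$. Up to errors of this size,
\[
R(0)=1-n(1-\bar\eta^2),\qquad R(1)=1-n(1+\bar\eta),\qquad R(\bar\eta)=1-n .
\]
Insert \eqref{fw} into $n=\gamma f(\bar\eta)$. With $\sigma=\gamma/(1+\gamma)\in[0,1)$, this gives
\[
n=\sigma+\sigma\lambda\frac{R(1)}{1-\bar\eta}+\cO(\cN t^{-1/3-\tau}).
\]
Hence $\cN\le2+\cO(\cN t^{-1/3})$, so $\cN=\cO(1)$ and $R(1)=1-\sigma(1+\bar\eta)+\cO(t^{-1/3})$. Now \eqref{fw} at $w=0$ yields
\begin{align*}
f(0)&=1-\sigma(1-\bar\eta^2)+\lambda R(1)\big[1-\sigma(1+\bar\eta)\big]+\cO(t^{-1/3-\tau})\\
&=\frac{1+\gamma\bar\eta^2}{1+\gamma}+\lambda\Big(\frac{1-\gamma\bar\eta}{1+\gamma}\Big)^2+\cO(t^{-1/3-\tau}).
\end{align*}
Since $q=-T(\infty)^2f(0)$, formula \eqref{case1} follows from \eqref{lambda} with $z_0=1$.
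\end{proof}

\subsection{Proof of Theorem \ref{thm}--Case II}\label{sec:II}

\begin{proof}
By \eqref{small} and \eqref{nj}, $\cN=\cO(1)$ and every $n_j$ is $\cO(e^{-ct})$. So \eqref{fw} gives $f(0)=1-\lambda+\cO(t^{-1/3-\tau})$. Formula \eqref{case2} follows from \eqref{lambda} with $z_0=-1$.
\end{proof}

\subsection{Comparison with the formulas of Lin and Fan}\label{sec:compare}

In Case II, \cite{LF} takes the endpoints of $J$ to be the positive zeros of $\theta'$ rather than those of $\theta_*'$. These zeros are simple, so they move by $\cO(t^{-2/3})$. This multiplies $T(\infty)$ and $\widetilde r(-1)$ by unimodular factors $1+\cO(t^{-2/3})$, which does not affect \eqref{case2}.

In Case I, \cite{LF} uses a rational matrix $M^{out}$ with $M^{out}(\infty)=I$. Its first column has simple poles at the $\zeta_j$, its second column has simple poles at the $\bar\zeta_j$, and each row $(\alpha,\beta)$ satisfies
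\begin{equation}\label{out}
\Res_{\zeta_j}\alpha=C_j\beta(\zeta_j),\qquad \Res_{\bar\zeta_j}\beta=\overline{C_j}\alpha(\bar\zeta_j).
\end{equation}
The reduced model $M^{out}_\Lambda$ keeps, for large $t$, only the index with $\eta_j=\eta$, if there is one.

Consider either model at a point where it exists. The determinant of two rows that satisfy \eqref{out} has no pole at $\zeta_j$ or $\bar\zeta_j$. By Liouville's theorem, $\det M^{out}=1$ and the model is unique. So it has the form $\left(\begin{smallmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{smallmatrix}\right)$ on $\R$. Put
\[
F=\alpha+i\cI\beta,\qquad Y=(F,\,-i\cI F).
\]
The function $F$ is regular at $0$ and equals $1$ at infinity. By \eqref{gam} and \eqref{out}, $\Res_{\zeta_j}F=\gamma_j(\zeta_j-\bar\zeta_j)F(\bar\zeta_j)$. So \eqref{R} holds with $f=R=F$. The computation of Section \ref{sec:I}, with $\lambda=0$ and no error in \eqref{fw}, gives
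\begin{equation}\label{F}
F(0)=\frac{1+\gamma\bar\eta^2}{1+\gamma}+\cO(e^{-ct}),\qquad F(1)=\frac{1-\gamma\bar\eta}{1+\gamma}+\cO(e^{-ct}).
\end{equation}
For the reduced model these formulas are exact.

The row $Y$ also satisfies \eqref{out}, and $Y=(0,-i)/z+\cO(1)$ at $0$. By Liouville's theorem, $Y$ is the first row of
\[
\big(I+z^{-1}\sigma_2M^{out}(0)^{-1}\big)M^{out}(z).
\]
The soliton term of \cite{LF} is reconstructed from this matrix. It equals $-iT(\infty)^2\lim_{z\to\infty}zY_2(z)=-T(\infty)^2F(0)$, in agreement with \eqref{f12}.

Write $\alpha_j=\alpha(j)$ and $\beta_j=\beta(j)$ for $j=0,1$. At $z=1$ the two descriptions of $Y$ give
\[
y_1:=(1+i\bar\beta_0)\alpha_1-i\alpha_0\bar\beta_1=F(1),\qquad
y_2:=(1+i\bar\beta_0)\beta_1-i\alpha_0\bar\alpha_1=-iF(1).
\]
In this notation, the coefficient $f_{12}$ of \cite[Theorem 1.1]{LF} is
\[
\frac i2\Big\{\alpha_1y_1ue^{i\varphi_0}+\beta_1y_2ue^{-i\varphi_0}-(\beta_1y_1+\alpha_1y_2)\int_s^\infty u^2\Big\}.
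\]
We have $ue^{-i\varphi_0}=-ue^{i\varphi_0}$ and $\alpha_1+i\beta_1=F(1)$. So this expression equals $\frac i2F(1)^2[ue^{i\varphi_0}+i\int_s^\infty u^2]$. By \eqref{F}, it agrees with \eqref{f12} up to $\cO(e^{-ct})$.

For the reduced model, \eqref{out} forces $(1-\gamma^2)\alpha(\bar\eta)=1$. That model therefore does not exist on the centre line $\gamma=1$ of the soliton. Formula \eqref{f12} and our proof remain valid on that line.

\appendix
\section{Painlev\'e II Model}\label{app}

Let $-1\le\kappa\le1$. Hastings and McLeod \cite{HM} proved that $v''=2v^3+sv$ has a unique solution with $v\sim\kappa\Ai$ at $+\infty$; for $\kappa=0$ it is $v=0$. We use the following representation of this solution, from Tracy and Widom \cite[Sections I--III]{TW}. Put $\mathsf a=\kappa\Ai(s+\cdot)$ and $Q=(1-\kappa^2K_s^2)^{-1}\mathsf a$. Then
\begin{equation}\label{TW}
Q(0)=v(s),\qquad \int_0^\infty\mathsf a\,Q\,dy=\int_s^\infty v(\zeta)^2d\zeta .
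\end{equation}
Here $K_s^2$ is the Airy kernel operator on $(s,\infty)$, translated to $(0,\infty)$. In \cite{TW} the two quantities in \eqref{TW} are called $q$ and $u$, and the second identity appears as $u'=-q^2$. The result is stated there for $\kappa\ge0$, and it extends to $\kappa<0$ because $Q$ and $v$ are odd in $\kappa$.

\begin{lemma}\label{lem:airy}
For $s$ in a bounded set, $\|K_s\|\le1-c$ with $c>0$. For such $s$ and $|\kappa|\le1$, the equation $g=\mathsf a+\kappa K_sg$ has a unique solution in $L^2(0,\infty)$, and
\[
|g(y)|+|g'(y)|\lesssim e^{-y},\qquad g(0)=v(s)+\int_s^\infty v(\zeta)^2d\zeta .
\]
\end{lemma}

\begin{proof}
The norm bound is classical, and we recall the argument. The Fourier transform of $\Ai$ is unimodular, so the kernel $\Ai(s+y+y')$ defines a unitary operator $U$ on $L^2(\R)$. Its compression $K_s$ is self-adjoint, Hilbert--Schmidt and norm continuous in $s$. If $\|K_s\|=1$, then $K_sh=\pm h$ for some $h\ne0$ in $L^2(0,\infty)$. By unitarity, $Uh$ vanishes for $y<0$. But $Uh$ is entire, because $\Ai$ decays faster than any exponential as $\re y\to+\infty$ in horizontal strips. So $h=0$, a contradiction.

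It follows that $\|g\|_2\lesssim1$. The pointwise bounds follow from the equation, the Cauchy--Schwarz inequality and the decay of $\Ai$ and $\Ai'$. Finally $g=(1+\kappa K_s)Q$, so $g(0)=Q(0)+\int_0^\infty\mathsf aQ\,dy$, and \eqref{TW} applies.
\end{proof}

\end{document}
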